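\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cP{\mathcal{P}}
\def\ph{\varphi}

\begin{document}
\title{Complete factorization of the iterates of the extended discrete Toda lattice equations and of their reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the prime factorization of every iterate of the coprimeness-preserving extension of the discrete Toda equation, for all exponents, in all dimensions, and over $\Z$ or any field. Each iterate factorizes in the same way as $X^r+1$, where $r$ is the greatest common divisor of the exponents. This follows from a necessary and sufficient condition for coprimeness, valid for a class of Toda type equations that includes periodic and travelling wave reductions. For the two-dimensional equation we list all non-degenerate reductions that lose coprimeness. On torsion-free lattices there is only one, a special Somos-$7$ recurrence.
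\end{abstract}

\section{Introduction}
Toda's chain of particles with exponential interaction \cite{Toda} has integrable discretizations in one and two space dimensions \cite{Hirota,HTI}. Kamiya, Kanki, Mase and Tokihiro \cite{KKMT} inserted positive integer exponents into the bilinear form of the two-dimensional one (2D-dToda):
\begin{equation}\label{2d}
\tau_{t+1,n,m+1}\tau_{t-1,n+1,m}=\tau_{t,n+1,m}^{k_1}\tau_{t,n,m+1}^{k_2}+\tau_{t,n,m}^{l_1}\tau_{t,n+1,m+1}^{l_2}.
\end{equation}
Unless all the exponents are $1$, the degrees of the iterates grow exponentially. The singularities are nevertheless confined in the sense of \cite{SC}, as happens for the Hietarinta--Viallet map \cite{HV}.

An algebraic form of confinement was proposed in \cite{KMMT}. An equation has the \emph{Laurent property} \cite{FZ} if its iterates are Laurent polynomials in the initial values. It has \emph{coprimeness} if, in addition, no two iterates share a non-unit factor. Put $r=\gcd(k_1,k_2,l_1,l_2)$. The main theorem of \cite{KKMT} says that the iterates of \eqref{2d} are irreducible over $\Z$ and pairwise coprime when $r$ is a power of $2$.

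That theorem has been extended in three directions. Kamiya, Kanki, Mase, Okubo and Tokihiro \cite{KKMOT} proved it, with the same condition on the exponents, for
\begin{equation}\label{nd}
\tau_{t+1,\mathbf n}\tau_{t-1,\mathbf n}=\prod_{i=1}^{d'}\tau_{t,\mathbf n+\mathbf e_i}^{k_i}\tau_{t,\mathbf n-\mathbf e_i}^{l_i}+\prod_{i=d'+1}^{d}\tau_{t,\mathbf n+\mathbf e_i}^{k_i}\tau_{t,\mathbf n-\mathbf e_i}^{l_i}\qquad(\mathbf n\in\Z^d).
\end{equation}
Kanki, Mase and Tokihiro \cite{KMT} allowed a reducible right-hand side. They proved that the iterates of the one-dimensional equation have exactly $r$ factors over $\mathbb C$. They also stated, without proof, the analogue for the extended Somos-$4$ recurrence and the coprimeness of \eqref{2d} for all exponents. Mase \cite{Mase24} proved that the Laurent property, irreducibility and coprimeness, taken together, do not depend on the shape of the initial boundary.

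Reductions preserve the Laurent property \cite{Mase16,Mase24}, but they can destroy the other two properties. Mase \cite{Mase24} gives the example
\begin{equation}\label{s7}
x_{n+7}x_n=x_{n+1}x_{n+6}+x_{n+3}x_{n+4},
\end{equation}
for which $x_9=x_7(x_0x_5+x_2x_3)/(x_1x_2)$. Reduced equations have therefore been treated one family at a time. There are also general results on factorization in upper cluster algebras of full rank \cite{CKQ,Pompili} (see also \cite[\S5.4]{Ramani}), and in Laurent phenomenon algebras under a hypothesis on all seeds \cite{LPring}. Reductions of \eqref{2d} need not satisfy these hypotheses.

In this paper we treat \eqref{2d}, \eqref{nd} and their reductions together.
\begin{itemize}
\item Theorem \ref{main} characterizes coprimeness by a finite condition on the exponents and shifts. When the condition holds, it gives the prime factorization of every iterate, over any field and on any light-cone regular domain.
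\item Corollary \ref{cor} applies this to \eqref{2d} and \eqref{nd} with arbitrary exponents. Over $\Z$, each non-initial iterate has as many prime factors as $r$ has odd divisors. The main theorems of \cite{KKMT,KKMOT} are the case of a single factor.
\item Theorem \ref{red} classifies the non-degenerate reductions of \eqref{2d}. Coprimeness fails only for \eqref{s7} and for right-hand sides that are invariant under a translation of order two.
\end{itemize}

We begin with a lemma on Laurent polynomials. A monic Laurent monomial is called \emph{primitive} if the greatest common divisor of its exponents is $1$.

\begin{Lemma}\label{prim}
Let $y,y'$ be primitive monomials in a Laurent polynomial ring over a field $K$. Let $\ph,\psi\in K[X]$ be monic, irreducible and different from $X$. Then $\ph(y)$ is prime. If $\ph(y)$ and $\psi(y')$ are associates, then $y'=y^{\pm1}$, and $\ph=\psi$ in the case $y'=y$.
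\end{Lemma}
\begin{proof}
An invertible monomial change of variables makes $y$ one of the variables. This gives the first and the last assertion. Associates have parallel Newton segments, and parallel primitive vectors agree up to sign.
\end{proof}

\section{Extended dToda equations on a general lattice}
Let $L$ be a finitely generated abelian group, possibly with torsion, and write $z^h$ $(h\in L)$ for the basis of the group ring $\Z[L]$. Fix $w\in L$ and two elements
\[
a=\sum_v a(v)z^v,\qquad b=\sum_v b(v)z^v
\]
with non-negative coefficients. Let $V_a,V_b$ be their supports, and put $V=V_a\cup V_b$ and $c=a-b$. We assume the following.
\begin{itemize}
\item[(A1)] $V_a\cap V_b=\emptyset$, \ $w-V_a=V_a$, \ $w-V_b=V_b$.
\item[(A2)] There is a homomorphism $t\colon L\to\mathbb R$, called \emph{time}, that is positive on $V$.
\item[(A3)] For some $u\in V_a$, the coefficients of $a-z^u-z^{w-u}$ are non-negative.
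\end{itemize}
The exponents $a(v)$ and $a(w-v)$ need not be equal, and likewise for $b$. Condition (A3) excludes the periodic Lyness recurrence $x_{n+2}x_n=x_{n+1}+1$.

Let $r$ be the greatest common divisor of the coefficients of $c$. Let $K$ be a field, and let $\Phi\in K[X]$ be monic of degree $r$ with $X^r\Phi(1/X)=\Phi(X)$. Put
\[
A_h=\prod_v x_{h+v}^{a(v)/r},\qquad B_h=\prod_v x_{h+v}^{b(v)/r},\qquad y_h=A_h/B_h .
\]
The equation we study is
\begin{equation}\label{eq}
x_{h+w}\,x_h=P_h,\qquad P_h:=B_h^r\,\Phi(y_h)=A_h^r\,\Phi(1/y_h).
\end{equation}
Equations \eqref{2d}, \eqref{nd} and \eqref{s7} are of this form with $\Phi=X^r+1$. For \eqref{2d} we take $L=\Z^3$, $w=(2,-1,1)$ and
\[
a=k_1z^{(1,0,0)}+k_2z^{(1,-1,1)},\qquad b=l_1z^{(1,-1,0)}+l_2z^{(1,0,1)}.
\]
Other choices of $\Phi$ give exchange relations of the kind introduced by Chekhov and Shapiro \cite{CS}.

Write $\Phi=\prod_\ph\ph^{e_\ph}$ with distinct monic irreducible $\ph\in K[X]$. From now on $\ph,\psi$ denote such factors. The involution $\ph\mapsto\ph^*:=X^{\deg\ph}\ph(1/X)/\ph(0)$ permutes them and preserves $\deg\ph$ and $e_\ph$. We set
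\[
G_{h,\ph}=B_h^{\deg\ph}\ph(y_h),\qquad\text{so that}\quad P_h=\prod_\ph G_{h,\ph}^{e_\ph}.
\]

\paragraph{Domains.}
We say that $h$ \emph{precedes} $h'$ if $h'-h$ is a non-empty sum of elements of $V$. A \emph{domain} is a non-empty set $H\subset L$ with $H+V\subset H$, each of whose points has finitely many predecessors in $H$. These are the light-cone regular domains of \cite{Mase24}. The \emph{initial points} form the set $C_0=H\setminus(H+w)$. A point of $H$ that precedes an initial point is itself initial.

The $x_j$ $(j\in C_0)$ are independent variables generating a field $F$ over $K$, and \eqref{eq} is imposed for all $h\in H$. The initial value problem of \cite{KKMT} is the domain $\{t\ge0\}$.

\paragraph{Single steps.}
Enumerate $H=\{h_1,h_2,\dots\}$ so that each point comes after its predecessors, and put $g_n=h_n+w$. Then $H_n=H\setminus\{h_1,\dots,h_n\}$ is a domain, with initial set
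\[
C_n=(C_{n-1}\setminus\{h_n\})\cup\{g_n\}.
\]
The point $h_n$ has no predecessor in $H_{n-1}$, so $h_n+V\subset C_{n-1}\cap C_n$. By induction the $x_j$ $(j\in C_n)$ are algebraically independent and generate $F$. In particular no iterate is zero.

Let $R_n=K[x_j^{\pm1}\mid j\in C_n]$, and let $\cP_n$ be the set of normalized valuations of $F$ defined by the prime elements of this unique factorization domain. By Lemma \ref{prim}, $G_{h_n,\ph}$ is prime both in $R_{n-1}$ and in $R_n$. We denote the two resulting valuations by
\[
\alpha_{n,\ph}\in\cP_{n-1},\qquad \beta_{n,\ph}\in\cP_n .
\]
Note that $\alpha_{n,\ph}(x_{g_n})=e_\ph>0$. Since $R_{n-1}[1/P_{h_n}]=R_n[1/P_{h_n}]$, we have
\begin{equation}\label{step}
\cP_{n-1}\setminus\{\alpha_{n,\ph}\}_\ph=\cP_n\setminus\{\beta_{n,\ph}\}_\ph .
\end{equation}
This is the localization argument of \cite{KMMT,KMT}, expressed by valuations.

\paragraph{Degrees.}
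Choose real numbers $\lambda_j$ $(j\in C_0)$ that are linearly independent over $\Q$. For $0\ne f\in R_0$, let $d^{\pm}(f)$ be the maximum of $\pm\sum\lambda_jn_j$ over the monomials $\prod x_j^{n_j}$ of $f$. Both functions extend to homomorphisms $F^\times\to\mathbb R$, and $-d^\pm$ are valuations. The \emph{width} $\omega=d^++d^-$ is zero on the units of $R_0$ and positive on its other non-zero elements.

\begin{Proposition}\label{deg}
For all $h\in H$ we have
\begin{equation}\label{trop}
d^\pm(G_{h,\ph})=\deg\ph\cdot\max\bigl(d^\pm(A_h),d^\pm(B_h)\bigr)=\frac{\deg\ph}{r}\,d^\pm(P_h).
\end{equation}
Moreover $\omega(x_j)>0$ for every $j\in H\setminus C_0$.
\end{Proposition}
\begin{proof}
Let $d$ be $d^+$ or $d^-$. Suppose that the $d(x_j)$ $(j\in C_{n-1})$ are linearly independent over $\Q$, and put $h=h_n$. Then $d(A_h)\ne d(B_h)$, so the terms $A_h^iB_h^{\deg\ph-i}$ of $G_{h,\ph}$ have distinct degrees. The two extreme terms have non-zero coefficients, and \eqref{trop} follows. Also $d(x_{g_n})+d(x_h)$ is an integer combination of the $d(x_{h+v})$, $v\in V$. Hence the independence passes to $C_n$, and \eqref{trop} holds on all of $H$.

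Put $\omega_j=\omega(x_j)$ and take $u$ as in (A3). We show by induction along the enumeration that $\omega_j>0$ if $j\notin C_0$, and that $\omega_j\ge\omega_{j-u}$ if $j-u\in H$. This is clear for initial $j$. Let $j=h+w$ with $h\in H$. By \eqref{trop},
\begin{equation}\label{wid}
\omega_j+\omega_h=\omega(P_h)\ge\max\Bigl(\sum_v a(v)\omega_{h+v},\ \sum_v b(v)\omega_{h+v}\Bigr)\ge\omega_{h+u}+\omega_{j-u}.
\end{equation}
As $\omega_{h+u}\ge\omega_h$, we get $\omega_j\ge\omega_{j-u}\ge0$.

Suppose that $\omega_j=0$. Then $j-u$ is initial, and so is its predecessor $h$. Thus $\omega(P_h)=0$, and by \eqref{wid} all the points $h+v$ are initial. But then $P_h$ is an element of $R_0$ with at least two terms, and its width is positive. This is a contradiction.
\end{proof}

\section{Resonance and the Somos recurrences}
In \eqref{s7}, the binomial whose vanishing makes $x_7$ zero appears again two steps later. We now describe this obstruction in general.

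For $S\subset V$ put $T=V\setminus S$. Let $a_S,b_S,c_S$ be the parts of $a,b,c$ supported on $S$, and similarly for $T$. Define
\begin{equation}\label{Gamma}
\Gamma_S=c_T-z^wc_S+a_Sb_T-b_Sa_T\in\Z[L].
\end{equation}
Thus $\Gamma_\emptyset=c$ and $\Gamma_V=-z^wc$. For equation \eqref{nd}, $\Gamma_S$ encodes the mutated exchange binomial computed in \cite[\S3]{KKMOT}.

\begin{Definition}
A \emph{resonance} is a pair $(S,g)$ with $S\subset V$ and $g\in L$, other than $(\emptyset,0)$ and $(V,w)$, such that $\Gamma_S=\pm z^gc$. Equation \eqref{eq} is \emph{resonant} if it has a resonance.
\end{Definition}

This is a finite condition, and it does not involve $K$, $\Phi$ or $H$. Equation \eqref{s7} is resonant, since $c=z-z^3-z^4+z^6$ and
\begin{equation}\label{s7res}
\Gamma_{\{1\}}=-z^3+z^5+z^6-z^8=-z^2c .
\end{equation}

\begin{Proposition}\label{nec}
If \eqref{eq} is resonant, then there is no domain on which its iterates are pairwise coprime Laurent polynomials.
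\end{Proposition}

The proof uses the next lemma. Put $\delta=\min t(V)$.

\begin{Lemma}\label{times}
\begin{enumerate}
\item A resonance with $S=\emptyset$ or $S=V$ exists if and only if $z^\sigma c=\pm c$ for some $\sigma\ne0$. Such a $\sigma$ has finite order.
\item If $S,T\neq\emptyset$, the terms of least time in $\Gamma_S$ are those of $c_T$, and the terms of greatest time are those of $-z^wc_S$. If moreover $(S,g)$ is a resonance, then
\[
\max t(S)=t(g)-\delta,\qquad \min t(T)=t(g)+\delta,\qquad g\in V+V.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
In part 1, take $\sigma=g$ or $\sigma=g-w$. Translation by $\sigma$ permutes the finite set $V$, so $\sigma$ has finite order.

For part 2, note that $\delta\le t\le t(w)-\delta$ on $V$, with both bounds attained. The terms of $c_T$ have time less than $t(w)$, and those of $z^wc_S$ have time greater than $t(w)$. The remaining terms of \eqref{Gamma} have times strictly between $\min t(T)$ and $\max t(S)+t(w)$. This proves the first assertion, and comparison with the extreme terms of $z^gc$ gives the two equalities. It also gives $v'+w=g+v$ for some $v'\in S$ and $v\in V$. Hence $g=v'+(w-v)\in V+V$.
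\end{proof}

To interpret $\Gamma_S$, suppose that $-w\in H$ and put
\[
Y_S=\prod_j x_{j-w}^{\Gamma_S(j)/r},
\]
where $\Gamma_S(j)$ is the coefficient of $z^j$. Then $Y_\emptyset=y_{-w}$ and $Y_V=1/y_0$. For $v\in T$, formula \eqref{Gamma} gives
\[
\Gamma_{S\cup\{v\}}-\Gamma_S=
\begin{cases}a(v)\,z^v(b-1-z^w)&(v\in V_a),\\ b(v)\,z^v(1+z^w-a)&(v\in V_b).\end{cases}
\]
Writing $j=v-w$ and using \eqref{eq}, we obtain
\begin{equation}\label{Y}
\frac{Y_{S\cup\{v\}}}{Y_S}=
\begin{cases}
\bigl(B_j^r/(x_jx_v)\bigr)^{a(v)/r}=\Phi(y_j)^{-a(v)/r}&(v\in V_a),\\[2pt]
\bigl(x_jx_v/A_j^r\bigr)^{b(v)/r}=\Phi(1/y_j)^{b(v)/r}&(v\in V_b).
\end{cases}
\end{equation}
By (A1), $x_0=x_{j+(w-v)}$ occurs in $A_j$ and not in $B_j$ when $v\in V_a$, and the reverse holds when $v\in V_b$. Since $\Phi(0)=1$, we have the following.
\begin{itemize}
\item[$(*)$] Let $O\subset F$ be a local ring whose maximal ideal contains $x_0$, and in which the other variables of $A_j$ and $B_j$ are units. Then $P_j$ is a unit of $O$, and the ratio \eqref{Y} lies in $1+x_0O$.
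\end{itemize}

\begin{proof}[Proof of Proposition \ref{nec}]
Suppose that the iterates on $H$ lie in $R_0$ and are pairwise coprime.

First let $z^\sigma c=\pm c$ with $\sigma\ne0$. For $h\in H+V$ we have $h+\sigma\in H$ and $P_{h+\sigma}=P_h$, so
\[
x_{h+w}x_h=x_{h+\sigma+w}x_{h+\sigma}.
\]
Both indices on the right differ from $h+w$, because $\sigma\ne0$ and $t(\sigma)=0$. By Proposition \ref{deg}, $x_{h+w}$ is not a unit. This contradicts coprimeness.

Now let $(S,g)$ be a resonance with $S,T\neq\emptyset$. Translate $H$ so that $h_1=-w$, and let $\alpha=\alpha_{1,\ph}\in\cP_0$. As $\alpha(x_0)>0$, coprimeness gives $\alpha(x_j)=0$ for all $j\ne0$. By $(*)$, $Y_S$ and $y_{-w}$ have the same residue at $\alpha$, and this residue is a root of $\Phi$.

Lemma \ref{times} shows that $g-w\in H$ and $g\neq0,w$. The resonance says that $y_{g-w}=Y_S^{\pm1}$. The roots of $\Phi$ are closed under inversion, so $\alpha(x_gx_{g-w})=\alpha(P_{g-w})>0$. This is again a contradiction.
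\end{proof}

\begin{Note}\label{easy}
By Lemma \ref{times}, there is no resonance if $L$ is torsion-free and no two consecutive values of $t$ on $V$ differ by $2\delta$. This applies to \eqref{2d}, \eqref{nd} and the extended 1D-dToda equation, where $t$ is constant on $V$. It also applies to the extended Somos-$4$ recurrence $x_{n+4}x_n=x_{n+3}^lx_{n+1}^m+x_{n+2}^k$.
\end{Note}

\section{Factorization of the iterates of extended dToda}
Define $f_{j,\ph}\in F$ and monomials $\mu_j$ by $f_{j,\ph}=1$ and $\mu_j=x_j$ for $j\in C_0$, and by
\begin{equation}\label{f}
f_{h+w,\ph}\,f_{h,\ph^*}=G_{h,\ph},\qquad \mu_{h+w}=1/\mu_h\qquad(h\in H).
\end{equation}
A recursion of this kind, pairing each root with its inverse, was found in \cite{KMT} for the equations treated there.

\begin{Theorem}\label{main}
Assume (A1)--(A3), and let $K$ be any field and $H$ any domain. The iterates of \eqref{eq} are pairwise coprime Laurent polynomials if and only if the equation is not resonant. In that case, for every $j\in H\setminus C_0$,
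\begin{equation}\label{fact}
x_j=\mu_j\prod_\ph f_{j,\ph}^{\,e_\ph}
\end{equation}
is the prime factorization of $x_j$ in $R_0$. More precisely:
\begin{enumerate}
\item each $f_{j,\ph}$ is a prime element of $R_0$;
\item $f_{j,\ph}$ and $f_{j',\psi}$ are associates only if $(j,\ph)=(j',\psi)$;
\item the Newton polytope of $f_{j,\ph}$ is $(\deg\ph)/r$ times that of $x_j/\mu_j$.
\end{enumerate}
\end{Theorem}

The proof rests on the following form of singularity confinement. The point $g_n$ enters the initial set at step $n$. Let $n^+$ be the step at which it leaves, so that $h_{n^+}=g_n$.

\begin{Lemma}\label{conf}
Suppose that \eqref{eq} is not resonant. Then for all $n\geq1$ and all $\ph$:
\begin{enumerate}
\item $\alpha_{n,\ph}(x_j)=0$ whenever $j\in C_s\setminus\{g_n\}$ and $n\le s<n^+$;
\item $\alpha_{n,\ph}=\beta_{n^+,\ph^*}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Translate so that $g_n=0$ and $h_n=-w$. For $n\le s<n^+$ put
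\[
Q_s=K[x_0]\bigl[x_j^{\pm1}\mid j\in C_s\setminus\{0\}\bigr],\qquad S(s)=V\cap C_s .
\]
Then $S(n)=\emptyset$, because $V-w\subset C_n$. Also $S(n^+-1)=V$. Let $\Lambda$ be the localization of $Q_n$ at the prime ideal $(x_0,\ph(y_{-w}))$. It is a local ring of dimension two. Let $\mathfrak m$ be its maximal ideal and $\kappa$ its residue field. We claim that, for $n\le s<n^+$:
\begin{itemize}
\item[(a)] the product defining $Y_{S(s)}$ is a primitive monomial in the $x_j$, $j\in C_s\setminus\{0\}$;
\item[(b)] $Y_{S(s)}\equiv y_{-w}\pmod{x_0\Lambda}$;
\item[(c)] $\Lambda$ is the localization of $Q_s$ at $(x_0,\ph(Y_{S(s)}))$.
\end{itemize}
This holds for $s=n$. Assume it for $s-1$, and write $S=S(s-1)$, $j=h_s$ and $g=j+w$. As $n<s<n^+$, we have $g\ne0,w$. Since $0\in H_{s-1}$, we have $j\notin V$, and so $S(s)=S\cup(\{g\}\cap V)$.

We first find the exponent of $x_j$ in $Y_S$. The last three terms of \eqref{Gamma} contribute variables with indices $v$ or $(v'-w)+v$, where $v\in S$ and $v'\in T$. These indices are preceded by $0$ or by $v'-w$. Both points lie in $H_{s-1}$, the latter because $v'\in H_{s-1}\setminus C_{s-1}$. But $j$ has no predecessor in $H_{s-1}$. Hence only $c_T$ contributes. As $g\notin S$, the exponent of $x_j$ is $c(g)/r$.

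\emph{The case $g\in V$.} By $(*)$, $P_j$ is a unit of $\Lambda$ and (b) holds for $s$. By \eqref{Y}, $Y_{S(s)}$ is obtained from $Y_S$ by substituting $B_j^r/x_g$ or $A_j^r/x_g$ for $x_j$, according as $g\in V_a$ or $g\in V_b$. This monomial substitution is invertible and does not involve $x_0$, so (a) holds.

\emph{The case $g\notin V$.} Here $S(s)=S$ and $x_j$ does not occur in $Y_S$, so (a) and (b) persist. By (A1), $P_j$ does not involve $x_0$. If $P_j\in\mathfrak m$, then $\ph(Y_S)$ divides $\Phi(y_j)$ in the Laurent polynomial ring $Q_{s-1}/(x_0)$. Lemma \ref{prim} then gives $y_j=Y_S^{\pm1}$. This is an identity of monomials in independent variables, so $\Gamma_S=\pm z^gc$, which is a resonance. Hence $P_j$ is a unit of $\Lambda$.

In both cases $\Lambda$ is a localization of $Q_{s-1}[1/P_j]=Q_s[1/P_j]$. It is therefore the localization of $Q_s$ at $Q_s\cap\mathfrak m$. This prime has height two. By (a) and (b) it contains the height two prime $(x_0,\ph(Y_{S(s)}))$, so the two are equal. This proves (c), and the claim follows.

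Put $\alpha=\alpha_{n,\ph}$ and $\beta=\beta_{n^+,\ph^*}$. We have $Q_n\subset R_{n-1}$, and the elements of $Q_n$ with $\alpha>0$ form the ideal $(x_0,\ph(y_{-w}))$. Thus the valuation ring of $\alpha$ dominates $\Lambda$, and part 1 follows from (c). Since $\ph(y_{-w})$ does not involve the variable $x_{-w}$ of $R_{n-1}$, the residue of $x_{-w}$ at $\alpha$ is transcendental over $\kappa$.

The same reasoning applies to $Q_{n^+-1}\subset R_{n^+}$, because $\ph(Y_V)=\ph(1/y_0)$ is an associate of $\ph^*(y_0)$. So the valuation ring of $\beta$ dominates $\Lambda$, and the residue of $x_w$ at $\beta$ is transcendental over $\kappa$.

By (b) for $s=n^+-1$,
\[
\frac{x_{-w}}{B_{-w}^r}-\frac{x_w}{A_0^r}=\frac{\Phi(y_{-w})-\Phi(1/y_0)}{x_0}\in\Lambda .
\]
As $B_{-w}$ and $A_0$ are units of $\Lambda$, the rings $\Lambda[x_{-w}]$ and $\Lambda[x_w]$ coincide. Call this ring $\Lambda'$. By transcendence, a polynomial in $x_{-w}$ over $\Lambda$ has $\alpha>0$ exactly when all its coefficients lie in $\mathfrak m$. So $\mathfrak m\Lambda'$ is a prime ideal, and the valuation ring of $\alpha$ dominates $\Lambda'_{\mathfrak m\Lambda'}$.

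This local ring contains $R_{n-1}$, and every element of $R_{n-1}$ with $\alpha=0$ is a unit in it. It is therefore equal to the valuation ring of $\alpha$. Using $x_w$ and $R_{n^+}$ instead, we find that it is also the valuation ring of $\beta$. Hence $\alpha=\beta$.
\end{proof}

\begin{Note}
The ring $\Lambda'$ is a chart of a blow-up. This description of a mutation is due to Gross, Hacking and Keel \cite{GHK} in the setting of cluster varieties.
\end{Note}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nec} we may assume that there is no resonance.

\medskip\noindent
\textbf{1. Product formula and degrees.}
Formula \eqref{fact} follows from \eqref{eq} and \eqref{f} by induction, since $e_{\ph^*}=e_\ph$. In the same way \eqref{trop} gives
\begin{equation}\label{df}
d^\pm(f_{j,\ph})=\frac{\deg\ph}{r}\,d^\pm(x_j/\mu_j).
\end{equation}
By Proposition \ref{deg}, $\omega(f_{j,\ph})>0$ for $j\notin C_0$. So $f_{j,\ph}$ is not a unit of $R_0$.

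Let $f^{(m)}_{j,\ph}$ denote the corresponding elements for the domain $H_m$. The same argument shows that $f^{(m)}_{g_n,\ph}$ is not a unit of $R_m$ when $n>m$.

\medskip\noindent
\textbf{2. The induction.}
We prove the following statement by induction on $n$.
\begin{itemize}
\item[$(I_n)$] For all $0\le m<n$ and all $\ph$, the element $f^{(m)}_{g_n,\ph}$ is a prime of $R_m$, and the valuation it defines is $\alpha_{n,\ph}$.
\end{itemize}
Fix $m<n$, drop the superscript $(m)$, and put $h=h_n$. It suffices to show that, for every $\nu\in\cP_m$,
\begin{equation}\label{goal}
\nu(f_{g_n,\ph})=\nu(G_{h,\ph})-\nu(f_{h,\ph^*})=
\begin{cases}1&(\nu=\alpha_{n,\ph}),\\0&(\text{otherwise}).\end{cases}
\end{equation}
Indeed, \eqref{goal} says that $f_{g_n,\ph}$ is a prime of $R_m$ with the stated valuation if $\alpha_{n,\ph}\in\cP_m$, and a unit if not. Step 1 excludes the second possibility.

If $h\in C_m$, then $f_{h,\ph^*}=1$. Otherwise $h=g_i$ with $m<i<n$. By $(I_i)$, the element $f_{h,\ph^*}$ is then a prime whose valuation $\alpha_{i,\ph^*}$ is positive on $x_h$. In either case
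\begin{equation}\label{zero}
\nu(x_h)=0\quad\Longrightarrow\quad\nu(f_{h,\ph^*})=0 .
\end{equation}

\medskip\noindent
\textbf{3. The case $\nu\in\cP_{n-1}$.}
The variable $x_h$ is a unit of $R_{n-1}$, so \eqref{zero} applies. Also $G_{h,\ph}$ is the prime of $R_{n-1}$ that defines $\alpha_{n,\ph}$. This gives \eqref{goal}.

\medskip\noindent
\textbf{4. The case $\nu\notin\cP_{n-1}$.}
Here $\nu\neq\alpha_{n,\ph}$, so we must show that $\nu(G_{h,\ph})=\nu(f_{h,\ph^*})$. Let $s$ be the largest index with $m<s<n$ and $\nu\in\cP_{s-1}$. Then $\nu$ lies in none of $\cP_s,\dots,\cP_{n-1}$. By \eqref{step}, $\nu=\alpha_{s,\psi}$ for some $\psi$. Lemma \ref{conf} gives $\nu=\beta_{s^+,\psi^*}\in\cP_{s^+}$, and hence $s^+\ge n$.

Suppose that $s^+>n$. By Lemma \ref{conf}, $\nu(x_h)=\nu(x_{g_n})=0$ and $\nu(x_{h+v})\ge0$ for all $v\in V$. The factors $G_{h,\ph}$ of $P_h=x_hx_{g_n}$ are polynomials in the $x_{h+v}$, so all of them have valuation zero. By \eqref{zero}, so does $f_{h,\ph^*}$.

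Suppose that $s^+=n$. Then $h=g_s$ and $\nu=\beta_{n,\psi^*}$. Thus $\nu(G_{h,\ph})$ is $1$ if $\ph=\psi^*$, and $0$ otherwise. By $(I_s)$, $\nu(f_{h,\ph^*})$ is $1$ if $\ph^*=\psi$, and $0$ otherwise. The two values agree, and $(I_n)$ is proved.

\medskip\noindent
\textbf{5. Conclusion.}
Taking $m=0$ gives part 1, and with \eqref{fact} the Laurent property.

For $s<n$, statement $(I_n)$ with $m=s$ gives $\alpha_{n,\ph}\in\cP_s$. On the other hand $\alpha_{s,\psi}\notin\cP_s$, since it is positive on the unit $x_{g_s}$ of $R_s$. So these two valuations differ. By Lemma \ref{prim}, $\alpha_{n,\ph}\ne\alpha_{n,\psi}$ for $\ph\ne\psi$. This proves part 2, and hence coprimeness.

Part 3 follows from \eqref{df}, because on any finite set of variables the admissible weights $\lambda$ are dense.
\end{proof}

\begin{Corollary}\label{cor}
Let \eqref{eq} be non-resonant with $\Phi=X^r+1$. This includes \eqref{2d} and \eqref{nd} with arbitrary positive exponents. On every domain the iterates are pairwise coprime Laurent polynomials, over $\Z$ and over every field. Up to a monomial, each non-initial iterate is:
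\begin{enumerate}
\item over $\Z$, a product of distinct primes, one for each odd divisor of $r$;
\item over $\mathbb C$, a product of $r$ distinct primes;
\item over an algebraically closed field of characteristic $p$, the $p^i$-th power of a product of $r'$ distinct primes, where $r=p^ir'$ and $p\nmid r'$.
\end{enumerate}
In particular, any given non-initial iterate is irreducible over $\Z$ if and only if $r$ is a power of $2$.
\end{Corollary}
\begin{proof}
Equations \eqref{2d} and \eqref{nd} are non-resonant by Note \ref{easy}. Over a field, the statements follow from Theorem \ref{main} by factorizing $X^r+1$. Over $\Q$ its factors are the cyclotomic polynomials whose index divides $2r$ but not $r$, and there is one for each odd divisor of $r$.

To pass to $\Z$, we show by induction that $x_j$ and $f_{j,\ph}$ have integer coefficients, and that their leading coefficients with respect to $d^+$ are $\pm1$. If this holds for the $x_{h+v}$, it holds for $G_{h,\ph}$, whose leading term is that of $A_h^{\deg\ph}$ or of $\pm B_h^{\deg\ph}$. Gauss's lemma and \eqref{f} then give it for $f_{h+w,\ph}$, and \eqref{fact} gives it for $x_{h+w}$. So the $f_{j,\ph}$ have content $1$ and remain prime over $\Z$.
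\end{proof}

\section{Reductions of extended 2D-dToda}
A \emph{reduction} of \eqref{2d} is given by a surjective homomorphism $\rho\colon\Z^3\to L$ such that the images of the shifts satisfy (A2). It has the form
\begin{equation}\label{redeq}
x_{h+w}x_h=x_{h+u}^{k_1}x_{h+u'}^{k_2}+x_{h+v}^{l_1}x_{h+v'}^{l_2},\qquad u+u'=v+v'=w,
\end{equation}
where $u=u'$ and $v=v'$ are allowed. The sets $\{u,u'\}$ and $\{v,v'\}$ are equal or disjoint. If they are equal, then $x_{h+u}$ divides the right-hand side, and we call the reduction \emph{degenerate}. Otherwise (A1)--(A3) hold.

\begin{Theorem}\label{red}
A non-degenerate reduction \eqref{redeq} has the Laurent property on every domain. It satisfies all the conclusions of Theorem \ref{main} and Corollary \ref{cor}, except in the following two cases.
\begin{itemize}
\item[(i)] The right-hand side is unchanged by $h\mapsto h+\sigma$ for some $\sigma\in L$ of order two.
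\item[(ii)] All four exponents are $1$ and, after relabelling, $v=3u$ and $w=7u$. That is, the equation is \eqref{s7}.
\end{itemize}
In these two cases coprimeness fails on every domain and over every field.
\end{Theorem}
\begin{proof}
For the Laurent property we follow \cite{Mase16}. If $H\subset L$ is a domain, then so is $\rho^{-1}(H)$, because the time $t\circ\rho$ is bounded below on the predecessors of each of its points. Its initial set is $\rho^{-1}(C_0)$. By Corollary \ref{cor}, the iterates of \eqref{2d} on it are Laurent polynomials. Substituting $x_{\rho(j)}$ for each initial variable $\tau_j$ turns them into the iterates of \eqref{redeq}.

By Proposition \ref{class} in the appendix, \eqref{redeq} is resonant exactly in cases (i) and (ii). The remaining assertions follow from Theorem \ref{main}.
\end{proof}

For $L=\Z$ we obtain a complete answer for the two-term Gale--Robinson recurrences and their higher-power extensions.

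\begin{Corollary}
Let $0<p<q\le N/2$. The iterates of
\[
x_{n+N}x_n=x_{n+p}^{k_1}x_{n+N-p}^{k_2}+x_{n+q}^{l_1}x_{n+N-q}^{l_2}
\]
are pairwise coprime in $\Z[x_0^{\pm1},\dots,x_{N-1}^{\pm1}]$, unless $q=3p$, $N=7p$ and all the exponents are $1$. Apart from this case, each $x_n$ with $n\ge N$ has as many prime factors as $\gcd(k_1,k_2,l_1,l_2)$ has odd divisors.
\end{Corollary}

\begin{Note}
Theorem \ref{red} also covers periodic boundary conditions. Give \eqref{2d} the periods $M_1$ in $n$ and $M_2$ in $m$. If $M_1,M_2\ge3$, no non-zero translation preserves $V$, so the factorization holds for all exponents. If $M_1=2$ and $M_2\ge3$, it holds unless $(k_1,k_2)=(l_1,l_2)$.
\end{Note}

\section{Conclusion and Discussion}
For equations of the form \eqref{eq}, coprimeness of all the iterates is equivalent to the absence of resonance, which is a finite condition. When it holds, every non-initial iterate has the same factorization type as the one-variable polynomial $\Phi$. This gives the prime factorization for the extended Toda equations with no restriction on the exponents, the dimension or the characteristic. It also shows that Mase's example \eqref{s7} is the only non-degenerate torsion-free reduction of \eqref{2d} without coprimeness.

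Several questions remain. Resonance can be tested for any given non-degenerate reduction of \eqref{nd}, but we have listed the resonant ones only for \eqref{2d}. We have not treated arbitrary or non-autonomous coefficients in front of the two monomials. Equations such as the discrete BKP equation, whose right-hand side is not a form in two monomials, also lie outside the class considered here.

\appendix
\section{Conditions on the indices of equation \eqref{redeq}}
\begin{Proposition}\label{class}
A non-degenerate reduction \eqref{redeq} is resonant if and only if (i) or (ii) of Theorem \ref{red} holds.
\end{Proposition}
\begin{proof}
Here $a=k_1z^u+k_2z^{u'}$ and $b=l_1z^v+l_2z^{v'}$. Condition (i) means that $z^\sigma c=\pm c$ for some $\sigma$ of order two, so it gives a resonance. Condition (ii) gives one by \eqref{s7res}. Conversely, let $(S,g)$ be a resonance.

\medskip\noindent
\textbf{1. The case $S=\emptyset$ or $S=V$.}
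We have $z^\sigma c=\pm c$ with $\sigma\ne0$. The group generated by $\sigma$ acts freely on $V$, so $\sigma$ has order $2$, $3$ or $4$. If the order is $3$, then the sign is $+$ and $V$ is a single orbit. This is impossible, as $c$ has coefficients of both signs. So $\sigma$ or $2\sigma$ has order two, and (i) holds.

\medskip
Now let $S,T\neq\emptyset$. Exchanging $a$ and $b$ only changes the signs of $c$ and $\Gamma_S$. We may therefore relabel and rescale so that
\[
1=t(u)\le p:=t(v)\le N/2,\qquad N:=t(w).
\]
The times of $u,v,v',u'$ are $1\le p\le N-p\le N-1$. By Lemma \ref{times}, $\max t(S)=t(g)-1$ and $\min t(T)=t(g)+1$. This leaves three cases.

\medskip\noindent
\textbf{2. The case $S=\{u\}$.}
Then $t(g)=2$, $p=3$, $N\ge6$ and
\[
\Gamma_S=k_2z^{u'}-l_1z^v-l_2z^{v'}-k_1z^{u+w}+k_1l_1z^{u+v}+k_1l_2z^{u+v'} .
\]
The terms of $z^gc$ have times $3$, $5$, $N-1$ and $N+1$, none of which is $4$. So the term $k_1l_1z^{u+v}$, of time $4$, must cancel against a negative term of $\Gamma_S$. The negative terms have times $3$, $N-3$ and $N+1$. Hence $N=7$, $v'=u+v$ and $l_2=k_1l_1$. Listing the terms in the order of their times $3,5,6,8$, we now have
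\begin{align*}
\Gamma_S&=-l_1z^v+k_1l_2z^{u+v'}+k_2z^{u'}-k_1z^{u+w},\\
-z^gc&=-k_1z^{g+u}+l_1z^{g+v}+l_2z^{g+v'}-k_2z^{g+u'} .
\end{align*}
The signs show that these two expressions must be equal. Their coefficients give $l_1=k_1=k_2=l_2$ and $k_1l_2=l_1$, so all the exponents are $1$. Their indices give $v=g+u$ and $u+v'=g+v$. Together with $v'=u+v$, this yields $g=2u$, $v=3u$ and $w=v+v'=7u$. Thus (ii) holds.

\medskip\noindent
\textbf{3. The case $T=\{u'\}$.}
Let $c'$ and $\Gamma'$ refer to the equation obtained by exchanging $k_1$ with $k_2$ and $l_1$ with $l_2$. The additive map $z^j\mapsto z^{2w-j}$ sends $\Gamma_S$ to $-\Gamma'_{w-T}$ and $z^gc$ to $z^{w-g}c'$. So $(\{u\},w-g)$ is a resonance of the new equation, and case 2 gives (ii).

\medskip\noindent
\textbf{4. The case $S=\{u,v\}$, $T=\{u',v'\}$.}
Then $t(g)=p+1$ and $N=2p+2$. Suppose that $p>1$. By Lemma \ref{times}, the earliest and latest terms of $\Gamma_S$ are $-l_2z^{v'}$ and $l_1z^{v+w}$, which have opposite signs. Those of $z^gc$ are $k_1z^{g+u}$ and $k_2z^{g+u'}$, which have the same sign. This is impossible, so $p=1$ and $N=4$.

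Write $\Gamma_S=\varepsilon z^gc$ with $\varepsilon=\pm1$. The parts of times $3$, $4$ and $5$ give
\[
c_T=\varepsilon z^gc_S,\qquad k_1l_2z^{u+v'}=l_1k_2z^{v+u'},\qquad -z^wc_S=\varepsilon z^gc_T .
\]
By the middle equation, $\sigma=v-u$ has order two and $k_1l_2=l_1k_2$. The other two give $-z^wc_S=z^{2g}c_S$, where $c_S=k_1z^u-l_1z^v$. Comparing the positive coefficients, we get $l_1=k_1$, and hence $l_2=k_2$. Therefore $c=(1-z^\sigma)a$ and $z^\sigma c=-c$. Thus (i) holds.
\end{proof}

\end{document}
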